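\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xc}{\operatorname{xc}}
\newcommand{\rk}{\operatorname{rank}_+}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spl}{\operatorname{spl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title{Proportional savings in the extension complexity\\of Cartesian squares: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu recently proved that a joint linear extended formulation of two polytopes can save a fixed fraction of the inequalities that they need separately, and that for Cartesian squares the number of inequalities saved is unbounded. We derive both statements from one construction with a short proof. For every $n$ we obtain a rational polytope of extension complexity $O(n)$ whose square saves at least $n/2$ inequalities. The saving is thus proportional for squares as well, which answers a question of Liu. A splitting lemma for nonnegative rank, applied once to rows and once to columns, reduces the lower bound to a bound on ordinary rank. That bound holds because a suitable Minkowski sum of triangles has no large centrally symmetric projection.
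\end{abstract}

\section{Introduction}

An extended formulation of a polytope $P$ is a system of linear equations and inequalities whose solution set projects onto $P$. The \emph{extension complexity} $\xc(P)$ is the least number of inequalities in such a system. It is subadditive under Cartesian products, and the \emph{deficit}
\[
  \delta(U,V)=\xc(U)+\xc(V)-\xc(U\times V)
\]
measures what is gained by describing two polytopes together.

Grande, Padrol and Sanyal \cite{gps} conjectured that nothing is ever gained. They proved this when one factor is a simplex, and Tiwary, Weltge and Zenklusen \cite{twz} extended the result to pyramids. The first counterexample, a square with deficit at least one, is in a manuscript released by Shitov in November 2026 \cite{shitovoverview}; our account of that manuscript follows \cite{liu}. Working independently, Liu \cite[Theorem~1]{liu} showed that the deficit can be large in two senses. First, there are positive-dimensional rational polytopes $U_n,V_n$ with $\delta(U_n,V_n)\ge\lceil5n/27\rceil$ and $\xc(U_n)+\xc(V_n)=O(n)$. Second, for every $t$ some positive-dimensional rational polytope has a square with deficit at least $t$. Liu uses two constructions, each with its own covering argument, and asks whether a square can also save a fixed fraction \cite[Section~7.3]{liu}. We prove one statement that contains both results and answers this question.

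\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that for every integer $n\ge1$ some positive-dimensional rational polytope $R_n$ satisfies
\[
  \delta(R_n,R_n)\ge n/2\qquad\text{and}\qquad\xc(R_n)\le Kn .
\]
\end{theorem}

To recover all of \cite[Theorem~1]{liu}, take $U_n=V_n=R_n$. The deficit is an integer, so it is at least $\lceil n/2\rceil\ge\lceil5n/27\rceil$. The separate complexities sum to at most $2Kn$, and therefore $\xc(U_n\times V_n)\le(1-\eta)(\xc(U_n)+\xc(V_n))$ with $\eta=1/(4K)$. The square of $R_{2t}$ has deficit at least $t$. We do not revisit the separate $24$-dimensional example of \cite[Theorem~2]{liu}.

The saving comes from a simple geometric fact. Let $\Pi\subset\R^{3n}$ be a polytope and $b$ a fixed vector, and consider the sets $b-v-\Pi$ for $v\in\Pi$. Any two of them intersect. This allows the two factors of a square to share one vector of $3n$ nonnegative variables. Apart from an overhead that cancels in the deficit, a single factor must pay at least the dimension of a linear subspace that meets all of these sets. Projecting $\Pi$ along such a subspace gives a centrally symmetric polytope. So there is a saving whenever all centrally symmetric projections of $\Pi$ have dimension less than $3n/2$.

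Our framework is taken from \cite{liu}: certain generators are forced by moving points far in their directions, and unwanted facets are removed by wedges whose costs cancel. Sharing variables between the factors through pairwise intersecting sets of choices is the idea behind both \cite{shitovoverview} and \cite{liu}. Lemma~\ref{lem:split} extends, in transposed form, the splitting bound that these works use for wedges \cite[Lemma~5]{liu}, \cite[manuscript~6.1, Lemma~6]{shitovoverview}. Its layers resemble the rows indexed by choice functions in \cite[Section~6.1]{liu}. There are two new points. The extended lemma also forces the generators, and does so exactly, which removes the threshold estimates and error terms of \cite[Section~6]{liu}. Central symmetry then replaces both covering arguments.

Gadgets that turn a completion problem into a nonnegative rank problem were used earlier by Shitov \cite{shitovhard}. Transcendence degree was applied to extension complexity by Fiorini, Rothvo\ss{} and Tiwary \cite{frt}. Convex bodies without large symmetric projections were constructed by random methods in \cite{glt,pivovarov}. We need such a body that is a product of factors of bounded size, and we construct it directly.

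In Section~\ref{sec:transfer} we pass from matrices to polytopes. Section~\ref{sec:matrices} builds the matrices from $\Pi$, and Section~\ref{sec:lower} chooses $\Pi$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:polytope}, and Section~\ref{sec:discussion} collects consequences and open questions.

\section{A transfer theorem for residual ranks}\label{sec:transfer}

The nonnegative rank $\rk M$ of a nonnegative matrix $M$ is the least number of nonnegative vectors, called \emph{generators}, of which all columns of $M$ are nonnegative combinations. It is at least the ordinary rank, it is unchanged by transposition and by positive scaling of columns, and it cannot increase on passing to a submatrix. The proof of Theorem~\ref{thm:main} uses only two outside facts, both standard.
\begin{itemize}
\item[(F1)] Let $P$ be a polytope of positive dimension. If $M$ lists the values of finitely many affine functions that are nonnegative on $P$ at finitely many points of $P$, then $\rk M\le\xc(P)$. This is one direction of Yannakakis' theorem \cite{yannakakis}; see \cite[Theorem~3]{fmptw}.
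\item[(F2)] A limit of matrices of nonnegative rank at most $r$ has nonnegative rank at most $r$ \cite{bcr}. (Scale the generators to have coordinate sum one and take a convergent subsequence of the factorizations.)
\end{itemize}

For nonnegative matrices $M$ and $H$ with the same rows, a \emph{residual of $M$ modulo $H$} is a nonnegative matrix of the form $M-HC$ with $C\ge0$.

Let $X$ and $G$ be nonnegative rational matrices with $d$ rows, and suppose that the columns $g_1,\dots,g_p$ of $G$ are nonzero. Let $\rho$ be the least \emph{ordinary} rank of a residual of $X$ modulo $G$, and let $J\subseteq[d]$. We make two assumptions.
\begin{itemize}
\item[(A)] The columns of $G$ span $\R^d$. For each $j\in[d]$, those that vanish at $j$ span the hyperplane $x_j=0$, and some column of $X$ vanishes at $j$.
\item[(B)] For any two columns $x,x'$ of $X$ there is a vector $\lambda\ge0$, supported on $J$, such that $x-\lambda$ and $x'-\lambda$ are nonnegative combinations of the columns of $G$.
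\end{itemize}
Write $\conv X$ for the convex hull of the columns of $X$. For a positive integer $L$ define
\begin{equation}\label{eq:Q}
  Q=\bigl\{(x+G(\alpha+\beta),\ \alpha-\beta):\ x\in\conv X,\ \ \alpha,\beta\in[0,L]^p\bigr\}\subset\R^d\times\R^p .
\end{equation}
For $j\in[d]$ and $\eps\in\{\pm1\}^p$ put $\ell_{j,\eps}(x,y)=x_j+\sum_i\eps_iG_{ji}y_i$. The identity
\begin{equation}\label{eq:ell}
  \ell_{j,\eps}\bigl(x+G(\alpha+\beta),\ \alpha-\beta\bigr)
  =x_j+\sum_{i=1}^pG_{ji}\bigl((1+\eps_i)\alpha_i+(1-\eps_i)\beta_i\bigr)
\end{equation}
shows that these functions are nonnegative on $Q$. Choose rational affine inequalities $\sigma_1\ge0,\dots,\sigma_k\ge0$ for the facets of $Q$ that are not defined by any $\ell_{j,\eps}$. Wedging over these facets gives the positive-dimensional rational polytope
\begin{equation}\label{eq:R}
  R=\bigl\{(q,z)\in Q\times\R^k:\ 0\le z_t\le\sigma_t(q)\ \text{ for } t=1,\dots,k\bigr\}.
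\end{equation}

\begin{theorem}[Transfer]\label{thm:transfer}
Assume \textup{(A)} and \textup{(B)}. For all sufficiently large $L$,
\[
  \xc(R\times R)\le4k+4p+|J|\qquad\text{and}\qquad\xc(R)\ge2k+2p+\rho .
\]
Hence $\delta(R,R)\ge2\rho-|J|$.
\end{theorem}

The terms $2k$ and $2p$ in the lower bound have the same source. Let $M$ and $H$ be nonnegative matrices with the same rows, and let $h_1,\dots,h_m$ be the columns of $H$. The \emph{split matrix} $\spl(M,H)$ has one copy of the row set, called a \emph{layer}, for each $\eps\in\{\pm1\}^m$. Every column of $M$ is repeated in all layers. Every $h_i$ gives two columns: one equals $h_i$ in the layers with $\eps_i=1$, the other equals $h_i$ in the layers with $\eps_i=-1$, and both are zero elsewhere. For a single column $h$ this is
\[
  \spl(M,h)=\begin{pmatrix}M&h&0\\ M&0&h\end{pmatrix}.
\]

\begin{lemma}\label{lem:split}
If the $m$ columns of $H$ are nonzero, then $M$ has a residual $N$ modulo $H$ with
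\[
  \rk\spl(M,H)\ge2m+\rk N .
\]
\end{lemma}

\begin{proof}
First let $H$ be a single column $h$. Take $r=\rk\spl(M,h)$ nonzero generators and fix a representation of each column. Let $A$ and $B$ be the sets of generators with a positive coefficient in $\binom h0$ and in $\binom0h$, respectively. Both sets are nonempty. The members of $A$ have lower half zero and those of $B$ have upper half zero, so the sets are disjoint.

The upper halves of the generators outside $B$ generate $M$. Hence $N=M$ works if $|B|\ge2$, and by symmetry it works if $|A|\ge2$. Otherwise $A$ consists of one multiple of $\binom h0$. Subtracting its contribution from the upper copy of $M$ leaves a residual that is generated by the upper halves of the $r-2$ generators outside $A\cup B$.

For $m>1$, let $H'$ consist of $h_1,\dots,h_{m-1}$, and let $\tilde h$ be $h_m$ repeated in all layers of $\spl(M,H')$. Then $\spl(M,H)=\spl(\spl(M,H'),\tilde h)$. By the first case, its nonnegative rank is at least two more than that of some residual of $\spl(M,H')$ modulo $\tilde h$. Each column coming from $H'$ vanishes on a whole layer, so no positive multiple of $\tilde h$ can be subtracted from it. The residual is therefore $\spl(N',H')$, where $N'$ is a residual of $M$ modulo $h_m$. Induction applied to $N'$ and $H'$ completes the proof.
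\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
\emph{Step 1: every $\ell_{j,\eps}$ defines a facet of $Q$.} For each column $x$ of $X$, the polytope $Q$ contains the points $(x,0)$, $(x+Lg_i,0)$ and $(x+Lg_i,\pm Le_i)$. By (A) it is full-dimensional. Fix $j$ and $\eps$, and choose $x$ with $x_j=0$. Then $\ell_{j,\eps}$ vanishes at $(x,0)$, at $(x+Lg_i,0)$ whenever $G_{ji}=0$, and at $(x+Lg_i,-\eps_iLe_i)$ for every $i$. By (A) the affine hull of these points has dimension $(d-1)+p$, as required.

\emph{Step 2: the square.} Introduce nonnegative variables $\alpha,\beta,\alpha',\beta'\in\R^p$ and a nonnegative vector $\lambda$ supported on $J$. Impose the equations
\[
  q=(\lambda+G(\alpha+\beta),\ \alpha-\beta),\qquad q'=(\lambda+G(\alpha'+\beta'),\ \alpha'-\beta'),
\]
together with $0\le z_t\le\sigma_t(q)$ and $0\le z'_t\le\sigma_t(q')$ for all $t$. This system has $4k+4p+|J|$ inequalities. By~\eqref{eq:ell}, in every solution $q$ and $q'$ satisfy all facet inequalities of $Q$, so $(q,z)$ and $(q',z')$ lie in $R$.

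Conversely, take two points of $R$ and write $q,q'$ as in~\eqref{eq:Q}, with $x,x'\in\conv X$. The pair $(x,x')$ is a convex combination of pairs of columns. Hence (B) gives $x=\lambda+Gc$ and $x'=\lambda+Gc'$, where $\lambda,c,c'\ge0$ and $\lambda$ is supported on $J$. Adding $c/2$ to both $\alpha$ and $\beta$, and $c'/2$ to both $\alpha'$ and $\beta'$, gives a solution. So the system is an extended formulation of $R\times R$.

\emph{Step 3: splitting rows.} Fix a column $x^0$ of $X$. Consider the vertices of $Q$, the points $(x,0)$ for all columns $x$ of $X$, and the $2p$ points $(x^0+Lg_i,\pm Le_i)$. Let $S$ and $\Sigma$ be the matrices whose rows list the values at these points of the functions $\ell_{j,\eps}$ and $\sigma_t$, respectively. No row of $\Sigma$ is zero.

Lift each listed point $q$ to $R$ in $2^k$ ways, allowing repetitions, by setting each $z_t$ to $\sigma_t(q)$ or to $0$. The values of the functions $\ell_{j,\eps}$, $z_t$ and $\sigma_t-z_t$ at these lifts form the transpose of $\spl(S^\top,\Sigma^\top)$. By (F1) and Lemma~\ref{lem:split},
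\[
  \xc(R)\ge2k+\rk(S-D\Sigma)\qquad\text{for some } D\ge0 \text{ with } S-D\Sigma\ge0 .
\]
By Step~1, $\ell_{j,\eps}$ and $\sigma_t$ define different facets, so some vertex of $Q$ has $\ell_{j,\eps}=0<\sigma_t$. This forces the corresponding entry of $D$ to vanish. Thus $D=0$ and $\xc(R)\ge2k+\rk S$.

\emph{Step 4: splitting columns.} In the row $(j,\eps)$ of $S$, the entry at $(x,0)$ is $x_j$, and the entry at $(x^0+Lg_i,\pm Le_i)$ is $x^0_j+L(1\pm\eps_i)G_{ji}$. Keep only these columns and divide those of the second kind by $2L$. The resulting matrix has a size independent of $L$ and converges to $\spl(X,G)$ as $L\to\infty$. For large $L$, (F2) and Lemma~\ref{lem:split} now give $\rk S\ge\rk\spl(X,G)\ge2p+\rho$.
\end{proof}

\section{A polytope and its reflection}\label{sec:matrices}

A set of nonnegative vectors is \emph{down-closed} if, together with $v$, it contains every $v'$ with $0\le v'\le v$. Let $\Pi_1,\dots,\Pi_n\subset\R^3_{\ge0}$ be three-dimensional, rational, down-closed polytopes, and put $\Pi=\Pi_1\times\dots\times\Pi_n$. Let $b_i\in\R^3$ be the coordinatewise maximum of the points of $\Pi_i$, and let $b=(b_1,\dots,b_n)$. We write $s(\Pi)$ for the largest dimension of a linear image of $\Pi$ that is centrally symmetric about some point.

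The matrices $X$ and $G$ have $n$ blocks of five rows. The first three rows of each block are the \emph{main} rows, and $J$ is the set of all $3n$ main rows. For every vertex $v$ of $\Pi_i$ and each of the two unit vectors $f$ of $\R^2$, form the nonnegative vectors
\[
  (v,f)\qquad\text{and}\qquad(b_i-v,f)
\]
in block $i$. The columns of $G$ are the vectors of the first kind, extended by zero outside their block. The columns of $X$ are obtained by choosing one vector of the second kind in every block, in all possible ways.

\begin{lemma}\label{lem:matrices}
These matrices satisfy \textup{(A)} and \textup{(B)}, and $\rho\ge3n-s(\Pi)$.
\end{lemma}

\begin{proof}
For (A) we can work in one block. Since $\Pi_i$ is three-dimensional and down-closed, it contains $0,\tau e_1,\tau e_2,\tau e_3$ for some $\tau>0$. The eight vectors $(0,f)$ and $(\tau e_u,f)$ span $\R^5$, and those that vanish at a given coordinate span the corresponding hyperplane. Each of the eight is a convex combination of columns of $G$, and by nonnegativity these columns vanish wherever it does. This proves the assertions about $G$. A suitable choice of $f$, or of a vertex $v$ maximizing a coordinate, makes any given coordinate of $(b_i-v,f)$ zero.

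For (B), suppose that two columns of $X$ equal $(b_i-v,f)$ and $(b_i-v',f')$ in block $i$. Let $\lambda$ equal $(b_i-\max(v,v'),0)\ge0$ in this block, with the maximum taken coordinatewise. Subtracting $\lambda$ from the first column leaves $(\max(v,v')-v,f)$. Since $0\le\max(v,v')-v\le v'$, the main part lies in $\Pi_i$, so this vector is a convex combination of columns of $G$. The second column is treated in the same way.

Finally, consider a residual $X-GC$ and one of its columns. In every block, the last two entries of a column of $X$ sum to one, as do those of each column of $G$ from that block. Since the residual is nonnegative, the coefficients used in each block sum to at most one. As $0\in\Pi_i$ for all $i$, the main part of the residual column lies in $b-v-\Pi$, where $v$ is the vertex of $\Pi$ chosen by the column of $X$. Every vertex of $\Pi$ occurs in this way.

Let $W\subseteq\R^{3n}$ be the span of these main parts, and let $\pi$ be a linear map with kernel $W$. Then $\pi b-\pi v\in\pi(\Pi)$ for every vertex $v$. Hence the reflection $y\mapsto\pi b-y$ maps $\pi(\Pi)$ into itself, and being an involution, onto itself. So $\pi(\Pi)$ is centrally symmetric. Its dimension is $3n-\dim W$, and we conclude that $\rank(X-GC)\ge\dim W\ge3n-s(\Pi)$.
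\end{proof}

\section{Excluding symmetric projections}\label{sec:lower}

Theorem~\ref{thm:transfer} and Lemma~\ref{lem:matrices} give a square with deficit at least $3n-2s(\Pi)$. It remains to keep $s(\Pi)$ well below $3n/2$.

\begin{remark}
The factors of $\Pi$ cannot all be equal, because $\Pi_1\times\Pi_1$ projects onto the symmetric polytope $\Pi_1-\Pi_1$ of half its dimension. We therefore give each factor its own parameters.
\end{remark}

\begin{proposition}\label{prop:asymmetric}
The polytopes $\Pi_1,\dots,\Pi_n$ can be chosen, with at most $3^{288}$ vertices each, so that $s(\Pi)\le5n/4$.
\end{proposition}

\begin{proof}
Divide the coordinates of $\R^{3n}$ into $n$ triples. For each pair $u<w$ of coordinates in the same triple, choose $96$ positive parameters $\theta$ and form the triangles $\conv\{0,e_u,\theta e_w\}$. Let $\Pi$ be the Minkowski sum of all $288n$ triangles. It is a product of $n$ three-dimensional polytopes, each a sum of $288$ triangles and so with at most $3^{288}$ vertices. Every diagonal matrix with entries in $[0,1]$ maps each triangle into itself, and hence maps $\Pi$ into itself. So $\Pi$ and its factors are down-closed.

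\medskip\noindent\textbf{Claim 1.} \emph{If a Minkowski sum of nondegenerate triangles, segments and points in the plane is centrally symmetric, then every side of each triangle is parallel to a side of another triangle.}
Fix a direction, and consider the faces cut out by the two supporting lines in this direction. Their lengths add under Minkowski sums, and they are equal for a symmetric polygon. They are also equal for a point, for a segment, and for a triangle with no side in this direction. For a triangle with such a side they differ. Hence it is impossible that exactly one triangle has a side in this direction.

\medskip\noindent\textbf{Claim 2.} \emph{If the parameters are algebraically independent over $\Q$, then $s(\Pi)\le5n/4$.}
Let $\pi(\Pi)$ be centrally symmetric. Call a pair $u<w$ in a triple \emph{active} if $\pi e_u$ and $\pi e_w$ are linearly independent, and let $a$ be the number of active pairs. A triple without an active pair contributes at most one to the rank of $\pi$, so $\rank\pi\le n+2a$. It suffices to show that $a\le n/8$.

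Compose $\pi$ with a generic linear map to $\R^2$, so that all active pairs stay independent, and let $y_u\in\R^2$ be the image of $e_u$. The image of $\Pi$ is still centrally symmetric. It is the sum of $96a$ nondegenerate triangles $\conv\{0,y_u,\theta y_w\}$ and of some segments and points. Such a triangle has two sides parallel to $y_u$ and $y_w$, and a \emph{third side} parallel to neither. Any nonzero vector $\xi$ parallel to the third side determines the parameter:
\[
  \theta=\frac{\det(y_u,\xi)}{\det(y_w,\xi)} .
\]
By Claim~1, either $\xi$ can be taken among $y_1,\dots,y_{3n}$, or its direction is shared by at least two third sides. There are at most $48a$ shared directions, and each is represented by a vector with one coordinate equal to $1$. Thus the $96a$ parameters of the active pairs lie in the field generated over $\Q$ by the $6n$ coordinates of $y_1,\dots,y_{3n}$ and at most $48a$ further numbers. Comparing transcendence degrees gives $96a\le6n+48a$, that is, $a\le n/8$.

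\medskip\noindent\textbf{Claim 3.} \emph{The parameters can be taken rational.}
In the definition of $s(\Pi)$ it suffices to consider orthogonal projections, and those of a given rank form a compact set. A Hausdorff limit of centrally symmetric polytopes is centrally symmetric. Hence the condition $s(\Pi)>5n/4$ defines a closed subset of the parameter space $\R_{>0}^{288n}$. Its complement is open, and it is nonempty by Claim~2, so it contains a rational point.
\end{proof}

\section{The polytope}\label{sec:polytope}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Pi$ from Proposition~\ref{prop:asymmetric} and the matrices $X,G$ from Section~\ref{sec:matrices}. Let $R_n$ be the polytope~\eqref{eq:R} for a sufficiently large $L$. By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:matrices},
\[
  \delta(R_n,R_n)\ge2\Bigl(3n-\frac{5n}4\Bigr)-3n=\frac n2 .
\]
Since $\conv X$ is a product over the blocks and $G$ is block diagonal, the polytope $Q$ in~\eqref{eq:Q} is a product of $n$ polytopes. Each of them is the Minkowski sum of a polytope with at most $2\cdot3^{288}$ vertices and of at most $4\cdot3^{288}$ segments. Its number of vertices, and hence of facets, is therefore bounded by a constant $K_0$ that depends on neither $n$ nor $L$. So $Q$ has at most $K_0n$ facets. The description~\eqref{eq:R} uses at most two inequalities for each of them, and thus $\xc(R_n)\le2K_0n$.
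\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Consequences}
Since $\xc(R_n)\ge\delta(R_n,R_n)\ge n/2$, the complexities $\xc(R_n)$ tend to infinity, while $\delta(R_n,R_n)/(2\xc(R_n))\ge1/(4K)$. This settles the first question in \cite[Section~7.3]{liu}.

The two factors can also be made to have different dimensions. Taking the product with a segment raises the extension complexity by exactly two \cite[Corollary~2.4]{gps}. Hence the pair $U_n=R_n$, $V_n=R_n\times[0,1]$ has the same deficit as the square of $R_n$.

\subsection{Open questions}
Unlike the constructions in \cite{liu}, ours is not explicit: Proposition~\ref{prop:asymmetric} shows that suitable rational parameters exist but does not name them. Is there a simple explicit choice? Our constant $K$ is also very large, so the method says little about the infimum of $\xc(R\times R)/\xc(R)$ over positive-dimensional polytopes $R$. Can this ratio be arbitrarily close to one?

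\begin{thebibliography}{99}

\bibitem{bcr}
C. Bocci, E. Carlini and F. Rapallo, Perturbation of matrices and nonnegative rank with a view toward statistical models, \emph{SIAM J. Matrix Anal. Appl.} 32 (2011), 1500--1512; arXiv:1010.3566.

\bibitem{fmptw}
S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary and R. de Wolf, Exponential lower bounds for polytopes in combinatorial optimization, \emph{J. ACM} 62 (2015), article 17; arXiv:1111.0837.

\bibitem{frt}
S. Fiorini, T. Rothvo\ss{} and H. R. Tiwary, Extended formulations for polygons, \emph{Discrete Comput. Geom.} 48 (2012), 658--668.

\bibitem{glt}
E. D. Gluskin, A. E. Litvak and N. Tomczak-Jaegermann, An example of a convex body without symmetric projections, \emph{Israel J. Math.} 124 (2001), 267--277.

\bibitem{gps}
F. Grande, A. Padrol and R. Sanyal, Extension complexity and realization spaces of hypersimplices, \emph{Discrete Comput. Geom.} 59 (2018), 621--642.

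\bibitem{liu}
M. Liu, Unbounded savings in the extension complexity of Cartesian products, arXiv:2611.33631, November 2026.

\bibitem{pivovarov}
P. Pivovarov, Random convex bodies lacking symmetric projections, revisited through decoupling, \emph{Lecture Notes in Math.} 1910 (2007), 255--263.

\bibitem{shitovhard}
Y. Shitov, The nonnegative rank of a matrix: hard problems, easy solutions, \emph{SIAM Rev.} 59 (2017), 794--800; arXiv:1605.04000.

\bibitem{shitovoverview}
Y. Shitov, Illusions of stolen science. II. Mathematicians, ResearchGate preprint 417554755, November 2026, with the accompanying AI-generated manuscript~6.1, \emph{Extension complexity can be strictly subadditive under Cartesian products}. Cited as described in \cite{liu}.

\bibitem{twz}
H. R. Tiwary, S. Weltge and R. Zenklusen, Extension complexities of Cartesian products involving a pyramid, \emph{Inform. Process. Lett.} 128 (2017), 11--13.

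\bibitem{yannakakis}
M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \emph{J. Comput. System Sci.} 43 (1991), 441--466.

\end{thebibliography}

\end{document}
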